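\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Weakly small fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A field is weakly small if it has only countably many complete $1$-types over
each of its finite subsets. We prove that every infinite weakly small field of
positive characteristic is algebraically closed. This had been known in
characteristic~$2$, by work of Milliet, and for the narrower classes of small,
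minimal and $d$-minimal fields, by work of Wagner and Poizat. The proof adapts
the norm map and the Frobenius periodicity argument that Kedlaya and Poonen
applied to fields with few automorphism orbits. In characteristic~$0$ we reach
the same conclusion for fields with finitely many extensions of each degree.
\end{abstract}

\maketitle

Must an infinite field with few types in one variable be algebraically closed?
Following Belegradek, call a field $K$ \emph{weakly small} if there are only
countably many complete $1$-types over each finite subset of $K$. Whether such
a field, if infinite, is algebraically closed is Question~3 of~\cite{Mi1}. We
prove that the answer is yes in every positive characteristic
(Theorem~\ref{T:main}).

The question unites two lines of work. Wagner proved that an infinite
\emph{small} field, one with countably many $n$-types over $\emptyset$ for
every $n$, is algebraically closed~\cite{Wa1}. He proved the same for an
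infinite \emph{minimal} field of positive characteristic, one whose definable
subsets are finite or cofinite~\cite{Wa2}, and Poizat extended this to
$d$-minimal fields~\cite{Poi}. All of these fields are weakly small. For a
general infinite weakly small field of characteristic $p$, the best previous
result is Milliet's~\cite{Mi3}: there are no nontrivial solvable extensions and
no extensions of degree divisible by $p$. For $p=2$ this settles the question,
by the Feit--Thompson theorem. For odd $p$ it does not, since there are
nonabelian simple groups of order prime to $p$. The difficulty is that the
usual argument, due to Macintyre~\cite{Ma}, passes to a finite extension $L$ of
$K$. An element of $L$ is a tuple from $K$, and weak smallness does not bound
the number of types of tuples.

Section~\ref{S:types} collects what can be proved inside $K$ itself. Its
conclusions are known, and we derive them by the methods that Kedlaya and
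Poonen~\cite{KP} used for automorphism orbits.

Section~\ref{S:lines} studies the map $L^* \to L^*/L^{*\ell}$, which takes the
place of the norm map of~\cite{KP}, along the lines $\beta+K$ in $L$. If it
takes finitely many values on each such line, for all $L$ and all primes
$\ell \ne \chara K$, then $K$ is algebraically closed
(Theorem~\ref{T:criterion}). This holds in every characteristic. It settles the
question for fields with finitely many extensions of each degree
(Corollary~\ref{C:bounded}), extending a theorem of Conant, Freitag, Terry and
Ye on minimal fields~\cite[Section~5]{CFTY}. We do not settle the general case
in characteristic~$0$, which contains Podewski's conjecture on minimal
fields~\cite{Pod}.

Section~\ref{S:frobenius} verifies this criterion in positive characteristic.
The idea comes from \cite[Lemmas~1.7 and~1.8]{KP}: a shortage of orbits makes
an invariant periodic under twisting by Frobenius, and an element chosen to
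match the period then yields an algebraic identity. We obtain periodicity from
a count of $1$-types, by freezing the coordinates of an element of $L$ one at a
time (Lemma~\ref{L:periodic}). The identity is then supplied by Kummer theory.

\section{Fields with countably many types}
\label{S:types}

We use the language of rings, and ``definable'' allows parameters. A $1$-type
over $A \subseteq K$ is an ultrafilter on the Boolean algebra of $A$-definable
subsets of $K$; it need not be realized in $K$. Our main result is the
following.

\begin{theorem}
\label{T:main}
Every infinite weakly small field of positive characteristic is algebraically
closed.
\end{theorem}

\begin{remark}
Adding structure can only increase the number of types, so the theorem applies
to fields with additional structure as well. Conversely, finite fields and
algebraically closed fields are weakly small in the language of rings.
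\end{remark}

We first dispose of algebraic extensions of finite fields. Here, and once more
in Section~\ref{S:frobenius}, we use Weil's estimates
\cite[Theorems~5.38 and~5.41]{LN}: for a finite field $E$, a character $\psi$
and a monic nonconstant $f \in E[x]$, we have
\[
  \Bigl| \sum_{x \in E} \psi(f(x)) \Bigr| \le (\deg f) \sqrt{\#E}
\]
if $\psi$ is multiplicative of order $r>1$ and $f$ is not an $r$-th power, or
if $\psi$ is additive and nontrivial and $\deg f$ is prime to $\chara E$.

\begin{lemma}
\label{L:algebraic}
An infinite proper subfield $K$ of $\Fbar_p$ is not weakly small.
\end{lemma}

\begin{proof}
Let $r>1$ be the least degree of a proper finite extension $K(\theta)$ of $K$.
Finite extensions of $K$ are cyclic, so $r$ is prime. If $r \ne p$, then
$\mu_r \subseteq K$ because $[K(\mu_r):K]<r$. Let $E$ range over the finite
subfields of $K$ that contain the coefficients of the minimal polynomial of
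$\theta$, and also $\mu_r$ if $r \ne p$. The unique extension of $E$ of degree
$r$ is $E(\theta)$, which is not contained in $K$.

If $r \ne p$, let $f_1,f_2,\dots$ be distinct monic irreducible polynomials
over $\F_p$, and let $\varphi_n(x)$ be the formula $\exists y\; y^r=f_n(x)$. If
$r=p$, let $\varphi_n(x)$ be $\exists y\; y^p-y=x^{pn+1}$. For $x \in E$, the
formula $\varphi_n(x)$ holds in $K$ if and only if it holds in $E$, since
otherwise $y$ would generate $E(\theta)$. Fix $N$. By Weil's estimates, as
$\#E \to \infty$ the $r$-th power residue symbols of $f_1(x),\dots,f_N(x)$
(respectively, the absolute traces of $x^{p+1},\dots,x^{pN+1}$) become jointly
equidistributed. So every assignment of truth values to
$\varphi_1,\dots,\varphi_N$ occurs in $K$, and there are $2^{\aleph_0}$ types
over $\emptyset$.
\end{proof}

It therefore suffices to prove our theorems under the following hypotheses,
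which remain in force from here on.
\begin{center}
\framebox{The field $K$ is weakly small.}\\
\framebox{The field $K$ is not algebraic over a finite field.}
\end{center}
Call a finite set $A \subseteq K$ \emph{ample} if the subfield $k_A$ that it
generates is infinite. Every finite subset of $K$ lies in an ample one.

For ample $A$, let $S(A)$ be the space of types over $A$ of points of
$\PP^1(K)=K \cup \{\infty\}$. It is a countable compact metrizable space, so it
has a last nonempty Cantor--Bendixson derivative, and this derivative is
finite. Call its members the \emph{generic} types over $A$. The use of this
rank in our setting goes back to \cite{Wa1} and~\cite{Mi2}. Every $A$-definable
map $\PP^1(K) \to \PP^1(K)$ induces a continuous map $S(A) \to S(A)$.

\begin{lemma}
\label{L:generic}
Let $A$ be ample.
\begin{enumerate}
\item[(a)] The group $\GL_2(k_A)$ permutes the generic types, and $\PSL_2(k_A)$
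fixes each of them. In particular, a generic type contains the formula
$y \ne a$ for every $a \in \PP^1(k_A)$.
\item[(b)] If $f \colon \PP^1(K) \to \PP^1(K)$ is an $A$-definable surjection,
then every generic type is the image under $f$ of a generic type.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $\GL_2(k_A)$ acts on $S(A)$ by homeomorphisms. The infinite
simple group $\PSL_2(k_A)$ acts trivially on any finite set, but it fixes no
point of $\PP^1(k_A)$.

(b) The map induced by $f$ on $S=S(A)$ is surjective. For closed
$X \subseteq S$, compactness shows that every limit point of $f(X)$ is the
image of a limit point of $X$. By transfinite induction, using compactness
again at limit stages, $S^{(\alpha)} \subseteq f(S^{(\alpha)})$ for every
ordinal $\alpha$.
\end{proof}

The multiplicative half of the next proof is the norm map computation of
\cite[Proposition~2.10]{KP}.

\begin{lemma}
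\label{L:connected}
Neither $(K,+)$ nor $K^*$ has a proper definable subgroup of finite index.
\end{lemma}

\begin{proof}
Let $H$ be a definable subgroup of finite index, and let $c \in K^*$. Choose an
ample $A$ containing $c$ over which every coset of $H$ is definable. Each
generic type $\pi$ over $A$ contains exactly one coset $C$. In the additive
case, $y \mapsto y+c$ fixes $\pi$, so $C+c=C$ and $c \in H$.

In the multiplicative case, $y \mapsto y+1$ and $y \mapsto y/(y+1)$ fix $\pi$.
Hence there is $y \in K$ such that $y$, $y+1$ and $y/(y+1)$ all lie in $C$, and
this forces $C=H$. Thus every generic type contains $H$. Applying this to both
$\pi$ and $c\pi$ gives $c \in H$.
\end{proof}

\begin{lemma}
\label{L:surjective}
Let $M$ be $(K,+)$ or $K^*$. Every definable endomorphism $f$ of $M$ with
finite kernel is surjective.
\end{lemma}

\begin{proof}
Write $M$ additively, and set $T_n=\ker f^n$ and $T=\bigcup_n T_n$. Suppose
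that some $x \in M$ is not in $T+fM$. Then $f^n x \notin f^{n+1}M$ for all
$n \ge 0$. Each sequence $(\epsilon_i) \in \{0,1\}^{\omega}$ gives a decreasing
chain of cosets
\[
  \epsilon_0 x+\epsilon_1 fx+\dots+\epsilon_n f^n x+f^{n+1}M \qquad (n \ge 0),
\]
and two distinct sequences give disjoint cosets at the first index where they
differ. All these cosets are definable over one finite set, contradicting weak
smallness.

So $M=T+fM$. Each $T_n$ is finite and $(T_n:fT_n) \le \#\ker f$, so
$(M:fM) \le \#\ker f$. Now apply Lemma~\ref{L:connected}.
\end{proof}

\begin{prop}[Milliet \cite{Mi3}]
\label{P:basic}
The field $K$ is perfect and contains all roots of unity, and $K^*$ is
divisible. If $\chara K=p>0$, then no finite extension of $K$ has degree
divisible by $p$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:surjective}, the power maps and the nonzero additive
polynomials are surjective on $K$. So $K$ is perfect and $K^*$ is divisible. A
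theorem of Whaples~\cite{Wh} states that a field of characteristic $p$ on which
every nonzero additive polynomial is surjective has no finite extension of
degree divisible by $p$.

As in \cite[Proposition~2.12]{KP}, we show by induction on the prime $r$ that
$K$ has no cyclic extension of degree $r$. The case $r=\chara K$ is done.
Otherwise $K(\mu_r)/K$ is abelian of degree less than $r$, hence trivial, and
the claim follows from Kummer theory and the divisibility of $K^*$. Thus $K$
has no nontrivial abelian extension, so it contains all roots of unity.
\end{proof}

\section{Lines meeting finitely many power classes}
\label{S:lines}

The characteristic is still arbitrary. We reduce Theorem~\ref{T:main} to a
statement about one variable ranging over $K$.

\begin{theorem}
\label{T:criterion}
Suppose that for every finite extension $L/K$, every prime $\ell \ne \chara K$
and every $\beta \in L-K$, the set $\beta+K$ meets only finitely many cosets of
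$L^{*\ell}$. Then $K$ is algebraically closed.
\end{theorem}

\begin{cor}
\label{C:bounded}
An infinite weakly small field with only finitely many extensions of each
degree is algebraically closed.
\end{cor}

\begin{proof}
By Lemma~\ref{L:algebraic}, we may assume the boxed hypotheses. Since
$\mu_\ell \subseteq K$, Kummer theory shows that each $L^*/L^{*\ell}$ is
finite.
\end{proof}

Fix a prime $\ell \ne \chara K$. For a finite extension $L/K$, write the
$\F_\ell$-vector space $Q_L=L^*/L^{*\ell}$ additively, and let
$\nu \colon L^* \to Q_L$ be the projection. By Proposition~\ref{P:basic},
$\nu(K^*)=0$. For $u,w \in Q_L$, let $[u,w]$ be the affine span of $u$ and $w$.
It is a point if $u=w$, and otherwise an affine line with $\ell$ points.

Each $\beta \in L-K$ defines a \emph{coloring}
\[
  \kappa_\beta \colon \PP^1(K) \to Q_L, \qquad
  \kappa_\beta(z_0:z_1)=\nu(z_1\beta-z_0).
\]
Thus $\kappa_\beta(z)=\nu(\beta-z)$ for $z \in K$, and
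$\kappa_\beta(\infty)=0$. Identifying $L$ with $K^n$ shows that each fiber of
$\kappa_\beta$ is definable in $K$. For
$g=\left(\begin{smallmatrix} a&b\\ c&d \end{smallmatrix}\right) \in \GL_2(K)$,
the identity
\[
  (cz_0+dz_1)\,\frac{a\beta+b}{c\beta+d}-(az_0+bz_1)
  =\frac{(ad-bc)(z_1\beta-z_0)}{c\beta+d}
\]
gives
\begin{equation}
\label{E:moebius}
  \kappa_{g\beta}(gz)=\kappa_\beta(z)-\nu(c\beta+d)
  \qquad \text{for all $z \in \PP^1(K)$.}
\end{equation}
So a change of coordinate translates the colors, and preserves all affine
relations among them.

The following lemma turns a coincidence of colors in an extension of $L$ into a
relation among colors in $L$.

\begin{lemma}
\label{L:kummer}
Let $\beta \in L-K$, and let $a,b \in \PP^1(K)$ be distinct. Choose
$g \in \GL_2(K)$ with $ga=0$ and $gb=\infty$, and choose $\gamma$ with
$\gamma^\ell=g\beta$. Suppose that $y \in K^*$ is such that the elements
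$\gamma-\zeta y$, for $\zeta \in \mu_\ell$, all have the same class in
$Q_{L(\gamma)}$. Then
\[
  \kappa_\beta\bigl(g^{-1}(y^\ell)\bigr) \in [\kappa_\beta(a),\kappa_\beta(b)].
\]
\end{lemma}

\begin{proof}
By~\eqref{E:moebius}, we may assume that $a=0$, $b=\infty$ and $g=1$. The
element $\beta-y^\ell=\prod_\zeta(\gamma-\zeta y)$ is a product of $\ell$
factors with the same class, so it is an $\ell$-th power in $L(\gamma)$. By
Kummer theory, the kernel of $Q_L \to Q_{L(\gamma)}$ is
$\F_\ell\,\nu(\beta)=[\kappa_\beta(0),\kappa_\beta(\infty)]$.
\end{proof}

Given $\beta$, call $u \in Q_L$ \emph{central} for a set
$Z \subseteq \PP^1(K)$ if $u \in [\kappa_\beta(a),\kappa_\beta(b)]$ for all
distinct $a,b \in Z$.

\begin{lemma}
\label{L:central}
If $u$ is central for $Z$, then any three colors in $\kappa_\beta(Z)$ are
collinear, and at most $\ell-1$ points of $Z$ have a color other than $u$.
\end{lemma}

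\begin{proof}
Suppose that $a \in Z$ and $\kappa_\beta(a) \ne u$. For any other $b \in Z$,
centrality gives $\kappa_\beta(b) \ne \kappa_\beta(a)$ and
$[\kappa_\beta(a),\kappa_\beta(b)]=[\kappa_\beta(a),u]$. So all colors lie on
this one line, and each color other than $u$ occurs at most once.
\end{proof}

\begin{lemma}
\label{L:almost constant}
Under the hypothesis of Theorem~\ref{T:criterion}, each coloring $\kappa_\beta$
is constant outside a set of at most $\ell-1$ points.
\end{lemma}

\begin{proof}
Let $Z \subseteq \PP^1(K)$ be finite. For each pair of distinct $a,b \in Z$,
choose $g$ and $\gamma$ as in Lemma~\ref{L:kummer}, and let $\kappa_\gamma$ be
the coloring with values in $Q_{L(\gamma)}$. We now have finitely many
colorings, each with finitely many fibers. Choose an ample $A$ over which all
these fibers are definable, and which contains the entries of each $g$ and a
square root of each element of $\mu_\ell$. A generic type $\pi$ over $A$
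contains one fiber $\kappa_\beta^{-1}(u)$. We claim that $u$ is central for
$Z$.

Fix $a$ and $b$. The map $f(y)=g^{-1}(y^\ell)$ is an $A$-definable surjection
of $\PP^1(K)$ onto itself, so $\pi=f(\pi')$ for some generic $\pi'$, by
Lemma~\ref{L:generic}(b). For $\zeta \in \mu_\ell$, the map $y \mapsto \zeta y$
belongs to $\PSL_2(k_A)$, so it fixes $\pi'$. Therefore $\pi'$ contains the
condition
\[
  y \ne 0,\infty, \qquad \kappa_\beta(f(y))=u, \qquad
  \kappa_\gamma(\zeta y)=\kappa_\gamma(y) \text{ for all $\zeta \in \mu_\ell$.}
\]
Some $y \in K$ satisfies this condition, and Lemma~\ref{L:kummer} gives
$u \in [\kappa_\beta(a),\kappa_\beta(b)]$, as claimed.

Now fix a set $Z_0$ of $2\ell-1$ points, and let $Z$ range over the finite sets
containing $Z_0$. By Lemma~\ref{L:central}, the central color of $Z$ is the
color of a majority of $Z_0$, so it does not depend on $Z$. At most $\ell-1$
points of each $Z$ have another color, so the same is true of $\PP^1(K)$.
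\end{proof}

Homomorphisms that are almost constant on lines are familiar from the theory of
rigid elements~\cite{War} and flag functions~\cite{BT}, where they arise from
valuations. In finite dimension, a counting argument shows that they are
trivial.

\begin{lemma}
\label{L:flag}
Let $L$ be a finite extension of an infinite field $k$, and let
$\nu \colon L^* \to Q$ be a homomorphism to an abelian group. Set $\nu(0)=0$.
Suppose that there is an integer $m$ such that on every affine $k$-line in $L$,
the function $\nu$ is constant outside at most $m$ points. Then $\nu=0$.
\end{lemma}

\begin{proof}
Choose a $k$-basis $e_1,\dots,e_n$ of $L$ and a large finite set
$\Sigma \subseteq k$. Let $w_1,w_2,w_3$ be independent and uniformly
distributed in $\Sigma e_1+\dots+\Sigma e_n$. We claim that for any fixed
$d \in L$,
\begin{equation}
\label{E:probability}
  \Pr\bigl[\nu(w_1+d) \ne \nu(w_3)\bigr] \le 2mn/\#\Sigma.
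\end{equation}
To see this, pass from $w_1+d$ to $w_3$ by changing one coordinate at a time.
The two endpoints of the $i$-th step lie on a line in the direction $e_i$ that
is determined by the other coordinates. Given that line, each endpoint is
uniformly distributed on $\#\Sigma$ of its points, so it is exceptional with
probability at most $m/\#\Sigma$. This proves~\eqref{E:probability}.

Let $\alpha \in L^*$. Apply~\eqref{E:probability} conditionally on $w_2$, and
then with the roles of $w_1$ and $w_2$ exchanged. With probability at least
$1-(4mn+1)/\#\Sigma$, we have $w_1+\alpha w_2 \ne 0$ and
\[
  \nu(w_1+\alpha w_2)=\nu(w_3)=\nu(w_2+\alpha^{-1}w_1).
\]
For large $\Sigma$ this event occurs. The two outer arguments have ratio
$\alpha$, so $\nu(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Fix $L$ and $\ell$, and consider an affine line $w+Ke$ in $L$. At its nonzero
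points, $\nu(w+se)=\nu(e)+\nu(w/e+s)$. If $w/e \in K$, this is constant. If
$w/e \notin K$, it is constant outside at most $\ell-1$ points, by
Lemma~\ref{L:almost constant}. So Lemma~\ref{L:flag} applies with $m=\ell-1$,
and $L^*=L^{*\ell}$.

We finish as in~\cite{Ma}. If the perfect field $K$ is not algebraically
closed, it has a nontrivial finite Galois extension $M$. Let $\ell$ be a prime
dividing $[M:K]$, and let $L$ be the fixed field of an automorphism of order
$\ell$. By Proposition~\ref{P:basic}, $\ell \ne \chara K$ and
$\mu_\ell \subseteq L$. So $M$ is generated over $L$ by an $\ell$-th root of an
element of $L$, contradicting $L^*=L^{*\ell}$.
\end{proof}

\section{Periodicity under Frobenius}
\label{S:frobenius}

We add one more standing hypothesis.
\begin{center}
\framebox{The characteristic of $K$ is $p>0$, and $\ell$ is a prime other than
$p$.}
\end{center}
By Proposition~\ref{P:basic}, $\Fbar_p \subseteq K$.

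\begin{theorem}
\label{T:colors}
For every finite extension $L/K$ and every $\beta \in L-K$, the coloring
$\kappa_\beta$ takes at most $\ell$ values.
\end{theorem}

If $q$ is a power of $p$ with $q \equiv 1 \pmod \ell$, then $x \mapsto x^q$
acts trivially on $Q_L$, so $\nu(\gamma^q-c^q)=\nu(\gamma-c)$. The next lemma
says that for suitable $q$ we may twist $c$ without twisting $\gamma$.

\begin{lemma}
\label{L:periodic}
Let $L/K$ be a finite extension, and let $\gamma \in L-K$. There is a power
$q>1$ of $p$ such that
\[
  \nu(\gamma-c^q)=\nu(\gamma-c) \qquad \text{for all $c \in \Fbar_p$.}
\]
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be the two-sorted structure consisting of the field $L$ with
a predicate for $K$, the group $Q_L$, and the map $\nu$. Fix a power $q_0>1$ of
$p$ with $q_0 \equiv 1 \pmod \ell$. Since $K$ and $L$ are perfect, the map
$\Phi(x)=x^{q_0}$ is an automorphism of $\mathcal{M}$, and it fixes $Q_L$
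pointwise.

Let $a_1,\dots,a_r \in K$ be the coefficients of the minimal polynomial of
$\gamma$. Set $a_{r+1}=\gamma$ and $A=\{a_1,\dots,a_{r+1}\}$. Choose a
$K$-basis of $L$ containing $1$. Every subset of $K$ that is $A$-definable in
$\mathcal{M}$ is definable in the field $K$ over one fixed finite set,
consisting of the structure constants and the coordinates of the $a_i$. Hence
\begin{equation}
\label{E:countable}
  \text{only countably many $1$-types of $\mathcal{M}$ over $A$ contain the
  formula $y \in K$.}
\end{equation}

For a finite field $E \subseteq \Fbar_p$, set
$U_E=\{\nu(\gamma-c) : c \in E\}$. Both $E$ and $U_E$ are finite $A$-definable
sets. Let $U=\bigcup_E U_E$, and let $G=\Gal(\Fbar_p/\F_{q_0})$. For
$0 \le i \le r+1$, let $H_i$ be the set of $\sigma \in G$ such that
\[
  \mathcal{M} \models \varphi(a_1,\dots,a_i,\bar u,\bar c) \leftrightarrow
  \varphi(a_1,\dots,a_i,\bar u,\sigma\bar c)
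\]
for all parameter-free formulas $\varphi$, all tuples $\bar u$ from $U$, and
all tuples $\bar c$ from $\Fbar_p$. These sets form a decreasing chain of
closed subgroups of $G$. Moreover $H_0=G$, because on any given $\bar c$ an
element of $G$ agrees with a power of $\Phi$.

We claim that $H_i$ is open in $H_{i-1}$ for $1 \le i \le r+1$. We omit the
parameters $a_1,\dots,a_{i-1}$ from the notation. Let $\sigma \in H_{i-1}$. If
$\varphi(a_i,\bar u,\bar c)$ holds, then
$\exists y\,\varphi(y,\bar u,\sigma\bar c)$ holds, by the definition of
$H_{i-1}$. So by compactness, an elementary extension of $\mathcal{M}$ contains
elements $b_\sigma$, for $\sigma \in H_{i-1}$, such that
\begin{equation}
\label{E:transport}
  \varphi(b_\sigma,\bar u,\sigma\bar c) \leftrightarrow
  \varphi(a_i,\bar u,\bar c)
  \qquad \text{for all $\varphi$, $\bar u$ and $\bar c$.}
\end{equation}
If $i \le r$, then $b_\sigma$ satisfies $y \in K$. If $i=r+1$, then $b_\sigma$
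is a root of the minimal polynomial of $\gamma$. In either case, using
\eqref{E:countable} in the first, the $b_\sigma$ realize only countably many
types over $A$.

Suppose that $b_\sigma$ and $b_\tau$ have the same type over $A$. Fix $\varphi$
and $E$. On $E$ the automorphism $\sigma$ is given by $c \mapsto c^{p^j}$ for
some $j$, so the condition
\[
  \forall \bar u \in U_E\ \ \forall \bar c \in E\ \
  \bigl( \varphi(y,\bar u,\sigma\bar c) \leftrightarrow
  \varphi(a_i,\bar u,\bar c) \bigr)
\]
is a formula in $y$ with parameters in $A$. It holds for $y=b_\sigma$
by~\eqref{E:transport}, so it holds for $y=b_\tau$. Combining this with
\eqref{E:transport} for $\tau$, we get
\[
  \varphi(a_i,\bar u,\bar c) \leftrightarrow
  \varphi(b_\tau,\bar u,\sigma\bar c) \leftrightarrow
  \varphi(a_i,\bar u,\tau^{-1}\sigma\bar c).
\]
Since $\varphi$ and $E$ were arbitrary, $\tau^{-1}\sigma \in H_i$. Thus $H_i$
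is a closed subgroup of countable index in the compact group $H_{i-1}$. By the
Baire category theorem it is open, as claimed.

It follows that $H_{r+1}$ is open in $G$, so it contains $c \mapsto c^q$ for
some power $q>1$ of $q_0$. Given $c \in \Fbar_p$, set $u=\nu(\gamma-c) \in U$.
The definition of $H_{r+1}$, applied to the formula $\nu(a_{r+1}-c)=u$, gives
$\nu(\gamma-c^q)=u$.
\end{proof}

Next we choose a constant that the periodic Frobenius multiplies by a root of
unity.

\begin{lemma}
\label{L:nonresidue}
Let $\beta \in L-K$, let $a,b \in \PP^1(\Fbar_p)$ be distinct, and let
$g \in \GL_2(\Fbar_p)$ satisfy $ga=0$ and $gb=\infty$. There is a power $q_1$
of $p$, with $q_1 \equiv 1 \pmod \ell$ and $g \in \GL_2(\F_{q_1})$, that has
the following property. If $q>1$ is a power of $q_1$, and $z \in \PP^1(\F_q)$
satisfies $gz \in \F_q^*-\F_q^{*\ell}$, then
\[
  \kappa_\beta(z) \in [\kappa_\beta(a),\kappa_\beta(b)].
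\]
\end{lemma}

\begin{proof}
Choose $\gamma$ with $\gamma^\ell=g\beta$. Apply Lemma~\ref{L:periodic} to
$\gamma \in L(\gamma)$, and let $q_1$ be a power of the resulting number such
that $\F_{q_1}$ contains $\mu_\ell$ and the entries of $g$. Given $q$ and $z$,
choose $y \in \Fbar_p$ with $y^\ell=gz$. Then $y^q=\zeta y$, where
$\zeta=(gz)^{(q-1)/\ell}$ is a primitive $\ell$-th root of unity. Since
$\zeta \in \F_q$, we have $y^{q^i}=\zeta^i y$ for all $i \ge 0$. By
periodicity, the elements $\gamma-\zeta^i y$ all have the same class in
$Q_{L(\gamma)}$. Now apply Lemma~\ref{L:kummer}.
\end{proof}

\begin{lemma}
\label{L:constants}
For every $\beta \in L-K$, some color is central for $\PP^1(\Fbar_p)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:nonresidue}, infinitely many points of $\PP^1(\Fbar_p)$ have
their colors in the finite set $[\kappa_\beta(0),\kappa_\beta(\infty)]$. So two
distinct points $a',b' \in \PP^1(\Fbar_p)$ have the same color $u$. We show
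that $u \in [\kappa_\beta(a),\kappa_\beta(b)]$ for any distinct
$a,b \in \PP^1(\Fbar_p)$. We may assume that $\{a,b\} \ne \{a',b'\}$.

Choose $g$ and $g'$ as in Lemma~\ref{L:nonresidue} for the pairs $(a,b)$ and
$(a',b')$, and let $q$ be a large common power of the two resulting numbers. We
claim that for some $z \in \PP^1(\F_q)$, both $gz$ and $g'z$ lie in
$\F_q^*-\F_q^{*\ell}$. If $\ell \ge 3$, each of the two conditions fails at
only $2+(q-1)/\ell$ of the $q+1$ points, so the claim holds. If $\ell=2$, let
$\eta$ be the quadratic character of $\F_q$. The number of suitable $z$ is
\[
  \frac14 \sum_z \bigl(1-\eta(gz)\bigr)\bigl(1-\eta(g'z)\bigr)
  =\frac q4+\frac14\sum_z \eta(gz \cdot g'z)+O(1),
\]
where $z$ runs over $\PP^1(\F_q)-\{a,b,a',b'\}$. Since
$\{a,b\} \ne \{a',b'\}$, the rational function $gz \cdot g'z$ is a square times
a nonconstant squarefree polynomial of degree at most $4$. So the last sum is
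$O(\sqrt q)$ by Weil's estimate, and the claim holds again.

For such a $z$, Lemma~\ref{L:nonresidue} gives both
$\kappa_\beta(z) \in [u,u]=\{u\}$ and
$\kappa_\beta(z) \in [\kappa_\beta(a),\kappa_\beta(b)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:colors}]
Given three distinct points of $\PP^1(K)$, choose $g \in \GL_2(K)$ carrying
them to $0$, $1$ and $\infty$. By Lemmas~\ref{L:constants} and~\ref{L:central},
applied to $g\beta$, the colors $\kappa_{g\beta}(0)$, $\kappa_{g\beta}(1)$ and
$\kappa_{g\beta}(\infty)$ are collinear. By~\eqref{E:moebius}, so are the
values of $\kappa_\beta$ at the three given points. Thus any three values of
$\kappa_\beta$ are collinear, so all its values lie on one affine line over
$\F_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $K$ is algebraic over $\F_p$, use Lemma~\ref{L:algebraic}. Otherwise
Theorem~\ref{T:colors} supplies the hypothesis of Theorem~\ref{T:criterion}.
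\end{proof}

\begin{remark}
Theorem~\ref{T:main} applies to every infinite field of positive characteristic
with ordinal Cantor rank, that is, one whose Boolean algebra of definable
subsets is superatomic. Indeed, the sets definable over a finite set then form
a countable superatomic subalgebra, which has countably many ultrafilters.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{L:periodic} starts from an automorphism of $(L,K)$ that
moves the constants but fixes $L^*/L^{*\ell}$ pointwise. We know no substitute
for it in characteristic~$0$. There, Theorem~\ref{T:criterion} shows what a
counterexample would require: a finite extension $L$, a prime $\ell$, and a
line $\beta+K$ meeting infinitely many cosets of $L^{*\ell}$.
\end{remark}

\end{document}
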